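\documentclass[]{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\begin{frontmatter}
\title{\Large Boundary conditions and critical level statistics\\
in the limit of infinite system size:\\ a proof for power-law hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that critical level statistics keep their dependence on the boundary
conditions when the system size tends to infinity. The proof is for strongly
disordered tight-binding models with random transfer terms decaying with the
critical power $r^{-d}$ and site energies having a Lorentzian component. It
covers every dimension $d$ and the orthogonal, unitary and symplectic classes.
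In the region of level repulsion the spacing distribution is given by an
explicit transform of the distribution of distances in the sample, with an
error that is small uniformly in the size. Each additional periodic direction
strictly increases the repulsion. We also prove that the Green function is
insensitive to the boundary conditions on all energy scales large compared
with the level spacing, and that the exponent of the eigenstate correlations
is not affected by them.
\end{abstract}
\end{frontmatter}

\section{Introduction and Model}

At a metal insulator transition the energy levels obey scale invariant
statistics intermediate between the Poisson and Wigner-Dyson laws
\cite{Sea93}. Numerical studies show that these statistics depend on the
boundary conditions \cite{BMP98} and on the sample shape \cite{PS98}.
Schweitzer and Potempa \cite{SP99} found different spacing distributions for
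periodic (PBC) and Dirichlet (DBC) boundary conditions in all three symmetry
classes, but no detectable change in the exponent $\mu$ of the eigenstate
correlations of the 3d model. That the difference survives at infinite size
is supported by extrapolation \cite{PS98b} and by perturbation theory for
weakly disordered 2d systems \cite{KY99}. We know of no proof for any
disordered tight-binding model at its transition.

The location of the transition is known when the transfer terms are random
and decay as a power of the distance: the critical power is the dimension $d$
\cite{Lev90,Mea96}. Such models show critical statistics also in two and three
dimensions \cite{PS02,Cue04}. For small hopping strength $b$ their level
correlations have been calculated by resonance renormalization \cite{ME00} and
by a virial expansion \cite{YK03}, without a bound on the neglected terms. The
obstacle is that a site has of order $b\ln L$ resonant partners in a sample of
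size $L$, so that the hopping is not a small perturbation when $L\to\infty$.
Rigorous results concern localization for powers larger than $d$
\cite{AM93,JS26}, band widths growing as a power of $L$ \cite{FYY26}, and a
hierarchical model away from its critical point \cite{SW18}.

In this paper we treat the critical power itself, with estimates that are
uniform in $L$. The main tool is a bound on the mean conductance that holds on
all length scales. It gives a rigorous form to the scaling idea of
Ref.~\cite{AALR79} for these models.

We take a rectangular part $\Lambda$ of $\mathbb Z^d$ with $N=L^d$ sites, such
that $\Lambda/L$ tends to a fixed box $Q$ of unit volume. The boundary
conditions are periodic in a set $\cP$ of directions and Dirichlet in the
others. The distance $r(x,y)$, in $\Lambda$ or in $Q$, is the Euclidean
distance to the nearest periodic image. The Hamiltonian is
\begin{equation}
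H=\sum_x(\varepsilon_x+u_x)\,c_x^\dagger c_x^{}
+b\sum_{x\ne y}\frac{\xi_{xy}}{r(x,y)^d}\,c_x^\dagger c_y^{} .
\label{ham}
\end{equation}
The $\xi_{xy}=\xi_{yx}^\dagger$ are copies of a centered isotropic Gaussian
variable $\xi$ with $\av{|\xi|^2}=1$, which is real, complex or quaternion for
$\beta=1,2,4$. The $\varepsilon_x$ have the Lorentzian density
$1/[\pi(1+\varepsilon^2)]$, and the real $u_x$ have any common distribution.
All these variables are independent, apart from Hermiticity. After a change of
energy unit this includes the box distribution convolved with an arbitrarily
narrow Lorentzian. We fix an energy $E$ and write $\rho>0$ for the density of
$\varepsilon_x+u_x$ at $E$.

Below, $G(z)=(H-z)^{-1}$, $1_D$ projects onto a set $D$ of sites, $\|\cdot\|$
is the Hilbert-Schmidt norm and $\|\cdot\|_{\rm op}$ the operator norm. For
$\beta=4$, levels, ranks and traces count each Kramers doublet once, and
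$G_{xx}$ is a scalar by time reversal symmetry. The positive constants $C,c$
never depend on $b$, $L$ or the variable length and energy scales.

\section{Results and Discussions}

Let $E_j$ be the ordered levels, $J=[E-1/N,E+1/N]$, and
$\Delta=|J|/\av{\#\{j:E_j\in J\}}$ the mean spacing. The integrated spacing
distribution is
\[
I^{\cP}_L(s)=\frac{\av{\#\{j:\ E_j\in J,\ E_{j+1}-E_j\le s\Delta\}}}
{\av{\#\{j:\ E_j\in J\}}}.
\]

\head{Theorem 1.} {\it For $t>0$ define
\begin{equation}
\Phi_{\cP}(t)=\int_Q\!\int_Q d^dx\,d^dy\,
\Big\langle\Big(t^2-\frac{4\rho^2|\xi|^2}{r(x,y)^{2d}}\Big)_+^{1/2}\Big\rangle .
\label{phi}
\end{equation}
For every $\epsilon>0$ there are $b_0>0$ and $L_0$ such that
$|I_L^{\cP}(bt)-b\,\Phi_{\cP}(t)|\le\epsilon b$ for all $0<b<b_0$ and all
$L>L_0$.}

\medskip
Eq.~(\ref{phi}) is what one obtains by keeping only isolated pairs of sites,
as in Refs.~\cite{ME00,YK03}. The new statement is that it holds with $b_0$
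independent of $L$, hence also when $b\ln L\to\infty$. It has three
consequences.

First, the averaged integrand increases strictly with $r$. Making another
direction periodic never increases $r$, and decreases it on a set of positive
measure. Thus $0<\Phi_{\cP'}(t)<\Phi_{\cP}(t)<t$ for $\cP\subsetneq\cP'$. For
each $t$ and every fixed sufficiently small $b$ it follows that
\begin{equation}
\liminf_{L\to\infty}\big[I^{\cP}_L(bt)-I^{\cP'}_L(bt)\big]
\ge\frac b2\big[\Phi_{\cP}(t)-\Phi_{\cP'}(t)\big]>0 .
\label{order}
\end{equation}
The $d+1$ inequivalent boundary conditions of a cube therefore remain distinct
at infinite size. None gives the Poisson law, for which $I(bt)/b\to t$, or a
Wigner-Dyson law, for which $I(bt)/b\to0$. DBC are closest to Poisson, as in
the data of Refs.~\cite{BMP98,SP99}.

Second, expanding the Gaussian density of $2\rho\xi/r^d$ gives
\[
\Phi_{\cP}(t)=\sum_{n\ge0}c_n\,t^{\beta+2n+1}
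\int_Q\!\int_Q r(x,y)^{d(\beta+2n)}\,d^dx\,d^dy ,
\]
where the $c_n\ne0$ depend only on $\beta$ and $\rho$. As $r$ is bounded, these
moments determine its distribution. Two samples of the same dimension thus have
the same $\Phi$ exactly when they have the same distribution of distances. This
proves shape dependence too, because with PBC or with DBC a cube has a smaller
diameter than any other box of equal volume. For a square, the leading
coefficient for DBC exceeds that for PBC by the factors $2$, $34/7$ and
$2992/83$ for $\beta=1$, 2 and 4.

Third, the substitution $y=x+t^{-1/d}y'$ and dominated convergence give
$t-\Phi_{\cP}(t)\to\pi\rho\,\Omega_d\av{|\xi|}$ for $t\to\infty$, where
$\Omega_d$ is the volume of the unit ball. The geometry changes the form of the
correlation hole in $\Phi$, but not its total weight.

To compare eigenstates we use the same $\varepsilon,u,\xi$ for both boundary
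conditions.

\head{Theorem 2.} {\it For sufficiently small $b$, any $\cP,\cP'$, and
$1/N\le\eta\le1$,}
\begin{equation}
\frac\eta N\big\langle\|G^{\cP}(E+i\eta)-G^{\cP'}(E+i\eta)\|^2\big\rangle
\le C\,(\eta N)^{-1/(d+1)} .
\label{thm2}
\end{equation}

The quantity $(\eta/N)\av{\|G\|^2}$ is $\pi$ times the smoothed density of
states, so the relative difference vanishes whenever $\eta/\Delta\to\infty$.
The eigenstate correlation function of Ref.~\cite{SP99}, summed over levels
with Lorentzian weights of width $\eta$, is
\[
Z_\eta=\frac1N\sum_x\av{(\im G_{xx})^2}
=\frac1N\Big\langle\sum_{j,k}
\frac{\eta^2\sum_x|\psi_j(x)|^2|\psi_k(x)|^2}
{[(E_j-E)^2+\eta^2][(E_k-E)^2+\eta^2]}\Big\rangle .
\]
Jensen's inequality and Eq.~(\ref{dos}) below give $Z_\eta\ge c$, and
Eq.~(\ref{thm2}) gives
$|(Z^{\cP}_\eta)^{1/2}-(Z^{\cP'}_\eta)^{1/2}|^2\le
C\eta^{-1}(\eta N)^{-1/(d+1)}$. Hence $Z_\eta^{\cP}/Z_\eta^{\cP'}\to1$ when
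$\eta^{d+2}N\to\infty$. If $Z_\eta\sim\eta^{-\mu}$ in this range for one
boundary condition, the same holds for all, with equal exponent and prefactor.

We now turn to the proofs. Throughout, $b$ is sufficiently small.

\head{Absorbing sites and conductance.}
Let $T$ be a Hermitian matrix independent of $\varepsilon$, with independent
entries on and above the diagonal. We call it admissible if its off-diagonal
entries are centered Gaussians of class $\beta$ with variances at most
$b^2r^{-2d}$. The real diagonal entries are arbitrary. It has range $R$ if
$T_{xy}=0$ for $r(x,y)>R$. Restricting $T$ to a set means deleting all bonds
not contained in that set, which preserves admissibility. For an absorption
profile $0\le a_x\le1$ put
\[
G_a=[T+(1-a)\varepsilon-ia]^{-1},\qquad F_a=a^{1/2}G_a\,a^{1/2}.
\]
The inverse exists almost surely, since the determinant is a polynomial in the
$\varepsilon_x$ that is nonzero at $\varepsilon_x\equiv-i$. For
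$T=(H-\varepsilon-E)/(1+\eta)$ and $a\equiv\eta/(1+\eta)$ one has
$F_a=\eta G(E+i\eta)$. The Ward identity reads
\begin{equation}
\im G_a=G_a^\dagger aG_a^{}=G_a^{}aG_a^\dagger,
\qquad\text{so that}\quad\|F_a\|_{\rm op}\le1 .
\label{ward}
\end{equation}

For $a\le a'$ write $(1-a)\varepsilon=(1-a')\varepsilon'+(a'-a)\varepsilon''$
with independent Lorentzian variables. Between sites with $a>0$, the entries of
$G_a$ are bounded analytic functions of each $\varepsilon''_x$ in the lower half
plane. Averaging thus sets $\varepsilon''_x=-i$ and gives
\begin{equation}
G_{a'}=\av{G_a}_{\varepsilon''}\qquad\text{between sites with }a>0 .
\label{lloyd}
\end{equation}
This is Lloyd's identity \cite{Llo69}; see Ref.~\cite{Sab26} for related uses
of martingales with Lorentzian disorder. If $a\ge\eta>0$, averaging over
$\varepsilon_x$ alone raises $a_x$ to one, so
$\av{\im G_{xx}}_{\varepsilon_x}\le1$. For any $Y\ge0$ it follows that
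\begin{equation}
\av{Y\im G_{xx}}\le\av{\sup\nolimits_{\varepsilon_x}Y}.
\label{one}
\end{equation}
We use this together with the fact that changing $\varepsilon_x$ alters $G$ by
a matrix of rank one and operator norm at most $2/\eta$. Both statements apply
to $G_a$ and to $G(E+i\eta)$. Averaging over all $\varepsilon_x$ and using the
resolvent identity also gives, uniformly in $\im z>0$,
\begin{equation}
\av{G_{xx}(z)}=\av{(u_x-z-i)^{-1}}+O(b),
\label{dos}
\end{equation}
because a row of the hopping matrix has mean norm $O(b)$. This remains true
when bonds are deleted.

The flux out of a set $A$ is, by Eq.~(\ref{ward}),
\begin{equation}
\phi_a(A)=\|1_{A^c}F_a1_A\|^2=\im\tr(1_AF_a1_A)-\|1_AF_a1_A\|^2=\phi_a(A^c).
\label{flux}
\end{equation}
For disjoint $A,B$ and $a=1_{A\cup B}$ we call
$g(A,B)=\phi_a(A)=\|1_BG_a1_A\|^2\le|A|$ the conductance, and $\bar g(A,B)$ its
mean.

\head{Lemma 1.} {\it The mean flux $\av{\phi_a(A)}$ is nondecreasing in $a$.
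In particular $\bar g$ is nondecreasing in both sets. Also
$\bar g(A_1\cup A_2,B)\le\bar g(A_1,B)+\bar g(A_2,B)$.}

{\it Proof.} Eq.~(\ref{flux}) is concave in $1_AF_a1_A$. Raising $a$ outside
$A$ averages this matrix, by Eq.~(\ref{lloyd}), so Jensen's inequality applies.
To raise $a$ inside $A$, exchange $A$ and $A^c$. For the last claim, adding
absorption on $A_2\setminus A_1$ averages $1_BG1_{A_1}$ and so cannot increase
its mean square norm. The same holds with $A_1$ and $A_2$ exchanged.
\hfill$\Box$

\head{Lemma 2.} {\it Add to $T$ an independent Gaussian hopping matrix $V$
supported on a set $\Omega$, with independent entries of variances
$S_{xy}\le\sigma^2$ and $\sum_yS_{xy}\le\Sigma$. If $a\ge\eta>0$ and
$\alpha=\Sigma/\eta+\sigma^2/\eta^2$, then}
\[
\av{\|F_a(T+V)-F_a(T)\|^2}\le C\eta|\Omega|\,(\alpha+\alpha^2).
\]

{\it Proof.} As in Ref.~\cite{SW18}, realize $V$ as a Brownian motion
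$V_\lambda$, $0\le\lambda\le1$. It\^o's formula for $G=G_a(T+V_\lambda)$ is
\begin{equation}
dG=-G\,dV\,G+G(m+m')G\,d\lambda .
\label{ito}
\end{equation}
Here $m$ is diagonal with $m_x=\sum_yS_{xy}G_{yy}$, and
$|m'_{xy}|\le S_{xy}|G_{yx}|$. Changing one site energy changes $m_x$ by at most
$2\sigma^2/\eta$. Eq.~(\ref{one}) therefore gives
\[
\av{\im G_{yy}\im m_x}\le C\eta\alpha,\qquad
\av{(\im m_x)^2}\le C\eta^2\alpha^2 .
\]
By analyticity $\av{m_x^2}_\varepsilon=\av{m_x}_\varepsilon^2$, which has
modulus at most $\Sigma^2$. Since
$|m_x|^2=\operatorname{Re}m_x^2+2(\im m_x)^2$, we obtain
$\av{|m_x|^2}\le C\eta^2\alpha^2$.

Now multiply Eq.~(\ref{ito}) by $a^{1/2}$ on both sides and use
Eqs.~(\ref{ward}) and (\ref{one}). The martingale has mean quadratic variation
per unit time at most $C\sum_x\av{\im G_{xx}\im m_x}\le C\eta|\Omega|\alpha$.
The two drift terms have mean square norms at most
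\[
\eta^{-1}\sum_x\av{|m_x|^2\im G_{xx}}\quad\text{and}\quad
\eta^{-3}\sigma^4\sum_{x\in\Omega}\av{\im G_{xx}} ,
\]
and both are bounded by $C\eta|\Omega|\alpha^2$. \hfill$\Box$

\head{The conductance on all length scales.}
Fix a center $x_0$ and write $|y|=r(x_0,y)$ and $B_p=\{y:|y|\le p\}$. Suppose
that $T,\tilde T$ have range $R\ge1$ and that the matrices defining $G_a$ and
$\tilde G_{\tilde a}$ agree on $B_{p+3R}$. Let $\theta(y)$ fall linearly from
one at $|y|=p+R$ to zero at $|y|=p+2R$, and be constant otherwise. For
$D\subset B_p$ the resolvent identity gives
\begin{equation}
G1_D=\theta\tilde G1_D-G\,\Theta\,\tilde G1_D,\qquad\Theta=[T,\theta],
\label{cut}
\end{equation}
and $\Theta$ is supported in the shell $p<|y|<p+3R$.

The norm $\|\Theta\|_{\rm op}$ is at most the maximum over that shell of
$\sum_{y'}|T_{yy'}|r(y,y')/R$. Each such sum has mean at most $Cb$ and is a
Lipschitz function of standard Gaussians with constant $CbR^{-1/2}$. By Gaussian
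concentration it exceeds one with probability at most $e^{-cR/b^2}$. Below,
$p/R$ is always bounded and the quantities to be averaged are at most $CR^d$.
We may therefore assume $\|\Theta\|_{\rm op}\le1$, at the cost of an error
$CR^{2d}e^{-cR/b^2}\le C\vartheta$, where $\vartheta=e^{-c/b^2}$ with a smaller
$c$.

Let $\gamma(R)$ be the supremum of $\bar g(B_R,B_{2R}^c)$ over all centers and
all admissible $T$ of range $R$.

\head{Lemma 3.} {\it If $R\ge1$, $\gamma(R)\le1$, $n\ge1$ and $R\le p\le8nR$,
then every admissible $T$ of range $R$ satisfies
$\bar g(B_p,B^c_{p+8nR})\le C_n(\gamma(R)^{n/4}+\vartheta)$.}

{\it Proof.} We combine conductances in series by averaging over an
intermediate layer. The idea is that of the fractional moment criteria
\cite{AM93,ASFH01}, but here no factor growing with the area of the layer
appears.

Take $A=B_p$, $B=B_{p'}^c$ and a layer $M=\{q-3R<|y|\le q+3R\}$ between them.
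Let $g_1=g(A,B^c_{q-3R})$ for $T$ restricted to $B_q$, and
$g_2=g(B_{q+3R},B)$ for $T$ restricted to $B_q^c$. These are independent of
each other and of the $\varepsilon_x$ in $M$. Let $G$ have absorption on
$A\cup B$, and $G'$ on $A\cup M\cup B$. Apply Eq.~(\ref{cut}) in the inner half
of $M$, and its mirror image for $G'^\dagger$ in the outer half. With
Eq.~(\ref{ward}) this yields
\begin{equation}
\begin{gathered}
\|1_{M\cup B}G'1_A\|^2\le4g_1,\qquad\|1_BG'1_{A\cup M}\|^2\le4g_2,\\
\|1_BG'1_A\|^2\le4g_1g_2 .
\end{gathered}
\label{three}
\end{equation}
The last bound uses $1_B\theta=0$. Denote the average over the $\varepsilon_x$
in $M$ by $\av{\cdot}_M$. The proof of Lemma 1 then gives
\begin{equation}
\av{g(A,B)}_M\le4\min(g_1,g_2)\le4g_1^{1/4}g_2^{3/4}.
\label{ser1}
\end{equation}

Next, the phases $\omega_x=(\varepsilon_x-i)/(\varepsilon_x+i)$, $x\in M$, are
independent and uniform, and $K=1_M(1+2iG')1_M$ is a contraction by
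Eq.~(\ref{ward}). The resolvent identity takes the form
\[
G-G'=2i\,G'1_M(\omega-K)^{-1}1_MG' .
\]
Multiplying all $\omega_x$ by a common phase $\bar\zeta$ preserves their
distribution and turns the middle factor into
$\zeta(1-\zeta\omega^\dagger K)^{-1}\omega^\dagger$. For a unit vector $f$, the
analytic function $\chi(\zeta)=f^\dagger(1-\zeta\omega^\dagger K)^{-1}f$ has
positive real part in the unit disc, and $\chi(0)=1$. Since
$|\chi|^{1/2}\le\sqrt2\operatorname{Re}\chi^{1/2}$, the mean of $|\chi|^{1/2}$
over the circle is at most $\sqrt2$. Polarization gives
\[
\av{|f^\dagger(\omega-K)^{-1}f'|^{1/2}}_M\le C(\|f\|\,\|f'\|)^{1/2}.
\]
For independent standard complex Gaussian vectors $f,f'$ and any matrix $Y$,
the mean of $|f^\dagger Yf'|^{1/2}$ is comparable to $\|Y\|^{1/2}$, with
constants independent of the dimension. Taking $Y=1_B(G-G')1_A$ and using
Eq.~(\ref{three}), we find
\begin{equation}
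\av{g(A,B)^{1/4}}_M\le Cg_1^{1/4}g_2^{1/4}.
\label{ser2}
\end{equation}

Finally consider $n$ barriers extending from $p_j=p+8jR$ to $p_j+2R$, for
$0\le j<n$. They are separated by layers of thickness $6R$. The ball $B_{p_j}$
is covered by $C_n$ balls of radius $R$ centered in it. By Lemma 1 each barrier
thus has mean conductance at most $C_n\gamma(R)$, for any admissible matrix of
range $R$. Combine the first $n-1$ barriers by iterating Eq.~(\ref{ser2}), and
add the last one by Eq.~(\ref{ser1}). This gives
$C_n(\gamma(R)^{(n+2)/4}+\vartheta)$, and monotonicity completes the proof.
\hfill$\Box$

\head{Lemma 4.} {\it $\gamma(R)\le Cb$ for all $R$.}

{\it Proof.} For $R<1$ there is no hopping and $\gamma(R)=0$. Let $R\ge1$,
$A=B_R$ and $B=B_{2R}^c$. By Eq.~(\ref{cut}) we may restrict $T$ to $B_{5R}$,
at the cost of a factor 4 and an error $C\vartheta$. Write $T=T_0+V$, where
$T_0$ contains the diagonal and the bonds of length at most $R/64$. Choose $a=1$
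on $A\cup B$ and $a=\eta=bR^{-d}$ elsewhere. In Lemma 2 we then have
$\sigma^2\le Cb^2R^{-2d}$ and $\Sigma\le Cb^2R^{-d}$, so that $\alpha\le C$ and
$\eta|\Omega|\le Cb$. Marking quantities for $T_0$ by a superscript 0, Lemmas 1
and 2 give
\[
\bar g(A,B)\le\av{\phi_a(A)}\le2\av{\phi^0_a(A)}+Cb .
\]
The part of $\av{\phi^0_a(A)}$ absorbed in $B$ is at most $\bar g^0(A,B)$, by
Eq.~(\ref{lloyd}) and convexity. The rest is at most
$\eta\sum_{y\in B_{2R}}\av{\im G^0_{yy}}\le Cb$. We bound $\bar g^0$ by Lemma 3
with $n=8$; it vanishes if $R<64$. Provided $\gamma(R/64)\le1$, the result is
\[
\gamma(R)\le C_1\big[\gamma(R/64)^2+b\big].
\]
If $C_1\ge1$ and $4C_1^2b\le1$, induction gives $\gamma(R)\le2C_1b$.
\hfill$\Box$

\head{Lemma 5.} {\it Let $H,\tilde H$ be obtained from Eq.~(\ref{ham}) by
deleting bonds. Suppose that they have range $R\ge1$ and agree on $B_{644R}$.
For $D\subset B_R$ and $0<\eta=\im z\le1$,}
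\[
\eta^2\av{\|(G(z)-\tilde G(z))1_D\|^2}\le Cb^{20}.
\]

{\it Proof.} Write $\eta G(z)=aG_a$ with constant $a$. Let $G',F'$ result from
raising the absorption to one on $M=B^c_{641R}$. By Eqs.~(\ref{lloyd}) and
(\ref{ward}),
\[
a^2\av{\|(G_a-G')1_D\|^2}_{\varepsilon''}
=a\im\tr(1_DG')-a^2\|G'1_D\|^2\le\|1_MF'1_D\|^2 .
\]
By convexity, the mean of the right side does not decrease if we remove the
absorption outside $D\cup M$. By Lemma 1 it does not decrease if we then raise
the absorption to one on $D$. It is thus at most $\bar g(D,M)\le Cb^{20}$, by
Lemma 4 and Lemma 3 with $n=80$. The same holds for $\tilde H$. Finally,
Eq.~(\ref{cut}) and $\|G'1_M\|_{\rm op}\le a^{-1/2}$ give
$a\|(G'-\tilde G')1_D\|\le2\|1_M\tilde F'1_D\|$. \hfill$\Box$

\head{Counting levels.}
The following bounds also hold after deleting bonds. With $\eta=\im z$ put
\[
X_D(z)=\eta^2\|G(z)1_D\|^2=\eta\im\tr(1_DG(z))
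=\sum_j\frac{\eta^2\|1_D\psi_j\|^2}{|E_j-z|^2}.
\]
Eq.~(\ref{one}) gives $\av{X_D^{q+1}}\le\eta|D|\av{(X_D+2)^q}$, so every moment
of $X_D$ is bounded when $\eta N\le1$.

Let $\nu\le4X_D$ be the number of singular values of $\eta G1_D$ exceeding
$1/2$. Changing one $\varepsilon_x$ changes $\nu$ by at most one. Bounding the
first factor below by $4X_D$, applying Eq.~(\ref{one}) and iterating, we get
\begin{equation}
\av{\nu(\nu-1)\cdots(\nu-q+1)}\le(4\eta|D|)^q .
\label{minami}
\end{equation}
This is a local form of Minami's estimate, obtained by the argument of
Ref.~\cite{CGK09}. We use it for $q=2,3$. If $q$ levels lie within $\eta$ of
$\operatorname{Re}z$ and each of their states has weight at least $1-b$ in $D$,
then $\nu\ge q$. Indeed, $\|\eta1_DG^\dagger\psi\|>1/2$ for every unit vector
$\psi$ in their span.

\head{Proof of Theorem 1.}
Fix a small $\delta>0$, and let $R=\delta L$ and $\ell=1290R$. We require
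$10\ell<\sqrt\delta L$. Constants may now depend on $\delta$ unless stated
otherwise, and $o(\cdot)$ refers to $b\to0$ and $L\to\infty$ along an arbitrary
sequence. Write $H=H_0+V$, where $V$ contains the bonds longer than $R$. Put
$h_0=N(H_0-E)$, $v=NV$ and $h=h_0+v$. From here on $e_j,\psi_j$ are the levels
and states of $h_0$. For each state draw a site $x_j$ with probability
$|\psi_j(x)|^2$, independently given $H_0$ and independently of $V$.

{\it Step 1. Distant states of $H_0$ have uncorrelated levels.}
Let $D,D'$ have diameters at most $R$ and distance greater than $1288R$. Restrict
$H_0$ to balls of radius $644R$ about a point of each. The balls are disjoint,
so the resulting versions of $X_D$ and $X_{D'}$ are independent. By Lemma 5 and
the moment bounds, the covariance of $X_D(z)$ and $X_{D'}(z')$ is $O(b^{10})$
when $\im z=\im z'\le1/N$. Choose $z=E+(e+ib^3)/N$, and $z'$ likewise with $e'$.
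By Eq.~(\ref{dos}), uniformly for bounded $e,e'$,
\begin{equation}
\av{X_D(z)X_{D'}(z')}=\pi^2b^6\big[\rho^2|D||D'|/N^2+o(1)\big].
\label{fact}
\end{equation}

Set $e=e'$, integrate over $|e|\le4$, and keep only the terms in which the two
states coincide. This shows
$\av{\sum_{|e_j|\le3}\|1_D\psi_j\|^2\|1_{D'}\psi_j\|^2}\le Cb^3$. Summing over a
partition of $\Lambda$ into a bounded number of cells gives
\begin{equation}
\Big\langle\sum_{|e_j|\le3}\ \sum_{y:\,r(x_j,y)>\ell}|\psi_j(y)|^2\Big\rangle
\le Cb^3 .
\label{loc}
\end{equation}

Next integrate Eq.~(\ref{fact}) against $(\pi b^3)^{-2}f(e,(e'-e)/b)$, where $f$
is Lipschitz with compact support contained in $|e|\le2$. On the left, the test
function is convolved in both variables with a Lorentzian of width $b^3$. This
changes it by at most $Cb^2\ln(1/b)/[(1+e^2)(1+e'^2)]$, which contributes $o(b)$
by the second moment bound on $X_\Lambda(E+i/N)$. The terms with equal states
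contribute $O(b^3)$. Put $\tau=(e_k-e_j)/b$. We conclude that $b^{-1}$ times the
mean counting measure of the points $(e_j,\tau,x_j/L,x_k/L)$, $j\ne k$,
converges vaguely to
\begin{equation}
\rho^2\,de\,d\tau\,d^dx\,d^dy\qquad\text{on }\{|e|<2,\ r(x,y)>\ell/L\}.
\label{pair}
\end{equation}

{\it Step 2. The long bonds act within pairs of levels.}
Let $\cG=(h-i)^{-1}$, and define $\cG_\lambda$ along the Brownian path from
$h_0$ to $h$. In Lemma 2 we now have $\eta=1/N$ and $\alpha\le Cb^2$. Thus
$Y=\|\cG_\lambda-\cG_0\|^2$ has mean $O(b^2)$, and the drift in
Eq.~(\ref{ito}) has mean square norm $O(b^4)$. The variable
$X=\|\cG_\lambda\|^2+\|\cG_0\|^2\ge Y/2$ has bounded moments, so
$\av{XY}\le\av Y^{3/4}\av{YX^4}^{1/4}\le Cb^{3/2}$. Replacing $\cG_\lambda$ by
$\cG_0$ in the martingale term costs at most $Cb^2\sup_\lambda\av{XY}$ in mean
square. Hence
\[
\av{\|\cG-\cG_0+\cG_0v\cG_0\|^2}\le Cb^{7/2}.
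\]
Moreover, all moments of $\|\cG_0v\cG_0\|/b$ are bounded, since $v$ is Gaussian
and independent of $\cG_0$.

We also need the Hamiltonian $H_-$ truncated at range $R/2580$. For it,
Eq.~(\ref{loc}) holds with $R/2$ in place of $\ell$. Put $w=b^{5/8}$. By the
preceding estimates, Markov's inequality, and Eq.~(\ref{minami}) with $q=3$ and
$D=\Lambda$, the following hold with probability $1-O(b^{5/4})$.
\begin{itemize}
\item[(a)] Each $\psi_j$ with $|e_j|\le3$ has weight at least $1-b$ within
distance $\ell$ of $x_j$. Each state of $H_-$ in the same energy window has
weight at least $1-b$ in a ball of radius $R/2$.
\item[(b)] No subinterval of $[-3,3]$ of length $2w$ contains three $e_j$.
\item[(c)] $\|\cG_0v\cG_0\|\le b^{7/8}$ and
$\|\cG-\cG_0+\cG_0v\cG_0\|\le b^{9/8}$, and likewise with $(H_-,H_0)$ in place
of $(H_0,H)$.
\end{itemize}
The numbers of levels and of pairs in $[-3,3]$ have bounded moments of every
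order. By H\"older's inequality the exceptional event contributes $o(b)$ to all
counts below.

Group the $e_j$ into clusters by joining levels closer than $w$. By (b), a
cluster meeting $[-2,2]$ has one or two levels. Let $P$ project onto it, and let
$W=\cG-\cG_0$, so that $\|W\|\le2b^{7/8}$. Both resolvents are normal matrices. A
contour integral at distance $cw$ from the cluster gives a spectral projection
$P'$ of $h$, of the same rank, with
\begin{equation}
\|P-P'\|_{\rm op}\le C\|W\|/w\le Cb^{1/4}.
\label{riesz}
\end{equation}
The operator $U=P'P(PP'P)^{-1/2}$ maps the range of $P$ isometrically onto that
of $P'$. If $\zeta$ is an eigenvalue of $\cG_0$ belonging to the cluster, then
\begin{align*}
P(\cG-\zeta)P={}&(PP'P)^{1/2}U^\dagger(\cG-\zeta)U(PP'P)^{1/2}\\
&+P(1-P')(\cG-\zeta)P .
\end{align*}
Here $PP'P=P+O(\|W\|^2/w^2)$, $U^\dagger(\cG-\zeta)U=O(w)$, and
$(1-P')(\cG-\zeta)P=O(\|W\|)$. Therefore
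$U^\dagger\cG U=P\cG P+O(\|W\|^2/w)$. By (c),
$P\cG P=(PhP-i)^{-1}+O(b^{9/8})$ on the range of $P$. Inverting gives
$U^\dagger hU=PhP+O(b^{9/8})$.

Every level of $h$ in $[-3/2,3/2]$ belongs to such a cluster, and different
clusters stay at least $w/2$ apart. Spacings of order $b$ thus come only from
two-level clusters, and they equal
\begin{equation}
\big[(e_k-e_j+v_{kk}-v_{jj})^2+4|v_{jk}|^2\big]^{1/2}+O(b^{9/8}),
\qquad v_{jk}=\psi_j^\dagger v\psi_k^{} .
\label{two}
\end{equation}
By Eq.~(\ref{dos}), $J$ contains $2\rho+o(1)$ levels on average. It remains to
count the pairs $e_j<e_k$ with $|e_j|\le1+o(1)$ for which Eq.~(\ref{two}) is at
most $b(t/\rho+o(1))$.

{\it Step 3. Pairs that are close in space, or have large $\tau$, are negligible.}
In this step $C$ and $c$ do not depend on $\delta$. Given $H_0$, the shift
$v_{kk}-v_{jj}$ is a centered Gaussian with standard deviation at most
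$Cb\delta^{-d}$. Maximizing its density over the variance shows that a pair is
counted with conditional probability at most
\begin{equation}
C(1+\tau)^{-1}\exp(-c\delta^{2d}\tau^2).
\label{gauss}
\end{equation}
Call a pair near if $r(x_j,x_k)\le\sqrt\delta L$, and far otherwise. By (a), both
states of a near pair have weight at least $1-b$ in one of $C\delta^{-d/2}$ fixed
balls of radius $3\sqrt\delta L$. Apply Eq.~(\ref{minami}) with $q=2$ to these
balls and to $C/\kappa$ energy windows. The mean number of such pairs with
$e_k-e_j\le\kappa\le1$ is at most $C\delta^{d/2}\kappa$. Summing
Eq.~(\ref{gauss}) over dyadic ranges of $\tau$, near pairs contribute at most
$Cb\,\delta^{d/2}\ln(1/\delta)$. The same argument with $D=\Lambda$ shows that
pairs with $\tau>\tau_0$ contribute at most $b$ times a quantity that vanishes as
$\tau_0\to\infty$ at fixed $\delta$.

{\it Step 4. Far pairs.}
We first show that the diagonal shifts are negligible. Apply Eq.~(\ref{riesz})
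to a far pair with $H_-$ in place of $H$. Up to $O(b^{1/4})$, the states
$\psi_j,\psi_k$ lie in the span of two states of $H_-$. By (a), both therefore
have weight $1-o(1)$ in a union of two balls of radius $R/2$. Each of these balls
meets at most one of the $\ell$-neighborhoods of $x_j$ and $x_k$, and each
neighborhood must be met. So each of $\psi_j,\psi_k$ has weight $1-o(1)$ in a
single ball of radius $R/2$. This conclusion uses only conditions that do not
involve $V$. Since $V$ has no bond inside such a ball, $v_{jj}$ and $v_{kk}$ have
conditional variance $o(b^2)$.

In $v_{jk}$ we may cut off the two states outside their disjoint
$\ell$-neighborhoods, with an error of variance $O(b^3)$. What remains is a sum of
independent isotropic Gaussians. It is distributed as
\[
b\,\xi\,[L/r(x_j,x_k)]^{d}\,[1+O(\sqrt\delta)+o(1)],
\]
where the constant in $O(\sqrt\delta)$ is independent of $\delta$. Insert this in
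Eq.~(\ref{two}) and use Eq.~(\ref{pair}) for $0<\tau\le\tau_0$. Then let
$\tau_0\to\infty$ and $\delta\to0$, using Step 3. The mean number of counted
pairs, divided by $b$, tends to
\[
2\rho^2\int_Q\!\int_Q d^dx\,d^dy\int_0^\infty d\tau\,
\operatorname{Prob}\Big(\tau^2+\frac{4|\xi|^2}{r(x,y)^{2d}}
\le\frac{t^2}{\rho^2}\Big)=2\rho\,\Phi_{\cP}(t).
\]
Division by $2\rho+o(1)$ proves the theorem, because the sequence $b\to0$,
$L\to\infty$ was arbitrary. \hfill$\Box$

\head{Proof of Theorem 2.}
Take $R=L(\eta N)^{-1/(d+1)}\ge1$, so that $\eta R^d=L/R\ge1$. It suffices to
compare $\cP$ with DBC. Truncate both Hamiltonians at range $R$. In Lemma 2 we
have $\alpha\le C/(\eta R^d)$, so truncation contributes at most $CR/L$ to the
left side of Eq.~(\ref{thm2}). The truncated Hamiltonians differ only by the
bonds that cross the boundary. Divide $\Lambda$ into at most $C(L/R)^d$ cells of
diameter at most $R$. By Lemma 5, the cells farther than $646R$ from the boundary
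contribute at most $(\eta/N)\,C(L/R)^d\eta^{-2}=CR/L$. The other cells contain at
most $CNR/L$ sites, and $\eta\av{\|G1_{\{x\}}\|^2}\le1$ for each site. They too
contribute at most $CR/L$. \hfill$\Box$

\medskip
In conclusion, for critical power-law hopping at strong disorder we have proved
both effects reported numerically in Ref.~\cite{SP99}, in every dimension and
Wigner-Dyson class. The boundary conditions change the spacing distribution at
arbitrarily large size, by the amount given in Eq.~(\ref{phi}), and they leave the
eigenstate correlation exponent unchanged. We have not shown that $I_L$ converges
at fixed $b$; Eq.~(\ref{order}) separates all its limit points along common
sequences of sizes. The existence of the exponent $\mu$ and the large-$s$ tail are
not treated. The corresponding statements at the transitions of the nearest
neighbor models, where the critical conductance is not small, remain open.

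\end{document}
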